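# Nine Theses on a Horizon of Finite Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** I construct a discrete horizon, with one qubit on each null link, on which every cut has finite von Neumann entropy and the generalized second law holds exactly, without renormalization. The generalized entropy also obeys quantum focusing at finite lattice spacing, and it stops growing only in equilibrium. The key is a sharp lattice form of the quantum null energy condition: in every state, the energy of two adjacent links bounds the second difference of the entropy.

---

Sorkin [22] argued that horizon entropy is finite because spacetime is discrete, and that it increases because the exterior evolves autonomously. The two claims were not established together. His semiclassical inequality concerns continuum fields, whose entropy is infinite, and his argument for finite entropy is a scheme awaiting a theory [21].

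Later work has strengthened the continuum side. Wall [25] proved the generalized second law for arbitrary cuts, assuming a suitable renormalization of the entropy. Gravitational algebras now supply finite entropy differences [8, 13]. The second law has also been sharpened to a convexity statement, the quantum null energy condition (QNEC). This was proved first for free fields [4, 17] and then for half-sided modular inclusions [7, 15], most recently for all states and for Rényi divergences [11, 12]. All these proofs move the cut continuously. With a unique vacuum, a half-sided modular inclusion forces the exterior algebra to have type III₁ [27], which admits no density matrices. Faulkner [11] asks whether convexity might be confined to that setting.

I show that finiteness, the second law and convexity can all hold exactly in one discrete system, whose exterior algebras have type I. Gravity enters, as in [25], only through the linearized Raychaudhuri equation, which I impose in discrete form. The main new step is the local inequality of Theorem 2. The first thesis states the results and the others prove them. A note after each thesis credits earlier work.

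### Thesis 1. *A horizon with one qubit per link obeys exact laws of increase and focusing.*

Fix $0<k<1$, and let $I,I'$ be the complete elliptic integrals of the first kind with moduli $k$ and $\sqrt{1-k^2}$. The horizon has $N$ generators, labelled by $y$. Each is a chain of links $v\in\mathbb Z$, and each link carries two Majorana operators $a_v,b_v$ of square one. The vacuum $\omega$ is the product over generators of the ground state of
$$H=\sum_v\,(i a_vb_v+ik\,b_va_{v+1}).$$
Put $E(p)=|1-ke^{ip}|$ and let $\bar E$ be its mean over the circle. The ground energy per link is $-\bar E$. Define the flux
$$t_v=I'\,\big(ia_{v-1}b_{v-1}+ia_vb_v+2ik\,b_{v-1}a_v+2\bar E\big),\tag{1}$$
so that $\omega(t_v)=0$. A quantum of momentum $p$ contributes $4I'E(p)$ to $\sum_v t_v$. For $k\to1$ and small $p$ this approaches $2\pi|p|$, so $t_v$ plays the part of $2\pi T_{vv}$.

A *cut* is an arbitrary list of integers $n=(n_y)$. Its *exterior* consists of the links $v\ge n_y$ together with a finite system $R$ that never falls in. Write $S(n)$ for the entropy of the exterior in a state $\psi$. The area carried by generator $y$ obeys
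$$A_y(v+1)-2A_y(v)+A_y(v-1)=-4G\,\psi(t_{v,y}),\qquad A_y(v)\to A_y(\infty).\tag{2}$$
The generalized entropy and the quantum expansion are
$$S_{\rm gen}(n)=\frac1{4G}\sum_yA_y(n_y)+S(n),\qquad \Theta_y(n)=S_{\rm gen}(n+1_y)-S_{\rm gen}(n),$$
where $n+1_y$ advances the cut by one link on generator $y$.

**Theorem 1.** *Let $\psi$ have finite energy (as defined under thesis 3) beyond some initial cut. On that cut and all later ones:*

*(a) $S(n)$ is finite, and (2) has exactly one solution with given final areas. In the vacuum the horizon contributes $Ns$ to $S(n)$, where $s$ depends only on $k$.*

*(b) $\Theta_y(n)\ge0$.*

*(c) $\Theta_y(n')\le\Theta_y(n)$ whenever $n'\ge n$.*

*(d) $\Theta_y(n)=0$ if and only if the links $v\ge n_y$ of generator $y$ are in the vacuum and are uncorrelated with the rest of the exterior.*

**Theorem 2.** *Let $L_0,L_1$ be the links $0,1$ of a generator, and let $C$ be any other fermionic system. Every state of $L_0L_1C$ with finite entropy satisfies*
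$$S(L_0L_1C)-2S(L_1C)+S(C)\le\psi(t_1).\tag{3}$$
*Equality holds in the vacuum when $C$ consists of the links $v\ge2$.*

Throughout, states are even and tensor products of fermionic systems are graded. Strong subadditivity then holds as usual. I write $D$ for relative entropy, and use its monotonicity and the Gibbs variational principle freely.†

† Quantum focusing was conjectured in [5]. For the entropy inequalities see [2, 18].

### Thesis 2. *This horizon bounds a causal lattice whose exterior evolves on its own.*

The proofs use only the horizon data, but those data should come from local dynamics. At each event $(u,v)\in\mathbb Z^2$, let $N$ infalling modes $x$ meet $N$ outgoing modes $r$:
$$\begin{pmatrix}x(u+1,v)\\ r(u,v+1)\end{pmatrix}=\begin{pmatrix}O_{11}&O_{12}\\O_{21}&O_{22}\end{pmatrix}\begin{pmatrix}x(u,v)\\ r(u,v)\end{pmatrix}.$$
The real orthogonal matrix $O$ acts on the index $y$, in the same way for both Majorana components. For $N=1$ this is Feynman's checkerboard. Rotations between neighbouring values of $y$ add transverse propagation. Signals travel only toward larger $u$ and $v$, so the region $u<0$ is autonomous. The horizon links are the $x(0,v)$.

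Suppose that $O_{22}$ has spectral radius less than one, which for $N=1$ means a nonzero mass. Inverting the rule gives
$$r(u,v)=\sum_{j\ge0}(O_{22}^T)^jO_{12}^T\,x(u+1,v+j),\qquad x(u,v)=O_{11}^Tx(u+1,v)+O_{21}^Tr(u,v+1).$$
These formulas express every exterior field as an exponentially convergent sum of horizon fields. The identity $O_{12}^TO_{12}+O_{22}^TO_{22}=1$ gives the canonical anticommutators. In particular, the wedge $u<0,\ v\ge n$ generates exactly the algebra of the horizon links $v\ge n$.

For a plane wave in $v$, orthogonality of $O$ gives $|x(u+1)|=|x(u)|$. The map between consecutive null planes is therefore unitary. It commutes with translations and acts only on $y$, whereas the vacuum two-point function is translation invariant and acts trivially on $y$. Hence the vacuum is the same on every null plane.

Finitely many exterior gates may be replaced by arbitrary interacting even unitaries. These may also act on $R$, carried along an outgoing ray. In the interaction picture this conjugates the state by a polynomial in finitely many fields and operators of $R$. Such states have finite energy, by the commutation relations under thesis 4.†

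† Light-cone lattices of this kind appear in [9]. Describing the exterior by horizon data follows [25].

### Thesis 3. *The vacuum is thermal beyond every cut.*

Consider one generator. Let $\mathfrak h$ have orthonormal basis $\alpha_v,\beta_v$, and let $\mathfrak h_m$ be the part with $v\ge m$. Define a linear field by $\varphi(\alpha_v)=a_v/\sqrt2$ and $\varphi(\beta_v)=b_v/\sqrt2$. Then $\varphi(f)^*=\varphi(\bar f)$ and $\{\varphi(f)^*,\varphi(g)\}=\langle f,g\rangle$.

Set $z=k\,\mathrm{sn}^2w$, with modulus $k$. This even function has period $2I$. Modulo that period, it maps the strip $|\mathrm{Im}\,w|\le I'/2$ two-to-one onto the closed unit disc. It maps each edge $\Gamma_\pm=\{\mathrm{Im}\,w=\pm I'/2\}$ once around the circle. On the edges, with $z=e^{ip}$,
$$|\mathrm{cn}\,w|^2=|\mathrm{sn}\,w\,\mathrm{dn}\,w|^2=E(p)/k,\qquad |dp/dw|=2E(p).$$
Identify
$$\alpha_v=z^v\,\mathrm{cn}\,w,\qquad \beta_v=z^v\,\mathrm{sn}\,w\,\mathrm{dn}\,w .$$
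The first function is even, the second is odd, and $w\mapsto-w$ exchanges the edges. The identification is therefore unitary from $\mathfrak h$ onto the $2I$-antiperiodic $L^2$ functions on $\Gamma_+\cup\Gamma_-$, with measure $k\,d(\mathrm{Re}\,w)/2\pi$ over one period. Conjugation becomes $\bar f(w)=\overline{f(\bar w)}$.

Let $h=z'/2z=\mathrm{cn}\,\mathrm{dn}/\mathrm{sn}$. Then $h\alpha_v=k\beta_{v-1}-\beta_v$ and $h\beta_v=\alpha_v-k\alpha_{v+1}$, so $[H,\varphi(f)]=2i\varphi(hf)$. Since $h=\mp iE$ on $\Gamma_\pm$, the vacuum is the quasi-free state with
$$\omega(\varphi(f)^*\varphi(g))=\langle f,\Pi g\rangle,$$
where $\Pi$ is restriction to $\Gamma_+$.

Let $\Lambda$ be the set of odd multiples of $\pi/2I$. For $\lambda\in\Lambda$, the functions $\cos\lambda w/\mathrm{cn}\,w$ and $\sin\lambda w/(\mathrm{sn}\,w\,\mathrm{dn}\,w)$ are even, $2I$-periodic and holomorphic for $|\mathrm{Im}\,w|<I'$. They are thus holomorphic functions of $z$ for $|z|<1/k$. So $e^{i\lambda w}$ lies in $\mathfrak h_0$, with exponentially decreasing components. Conversely, $\alpha_v$ and $\beta_v$ with $v\ge0$ have uniformly convergent Fourier series on the closed strip.

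It follows that the normalized functions $e_{m,\lambda}\propto z^me^{i\lambda w}$ form an orthonormal basis of $\mathfrak h_m$. They satisfy
$$\bar e_{m,\lambda}=e_{m,-\lambda},\qquad \langle e_{m,\lambda},\Pi e_{m,\mu}\rangle=\nu_\lambda\delta_{\lambda\mu},\qquad \nu_\lambda=\frac1{1+e^{2I'\lambda}} .$$
The operators $c_\lambda=\varphi(e_{m,\lambda})$ with $\lambda>0$ are independent fermionic modes, and $c_{-\lambda}=c_\lambda^*$. Let $M_m$ be the algebra of bounded operators on their Fock space. Because $\sum_{\lambda>0}\nu_\lambda<\infty$, the vacuum beyond the cut is a density matrix on this space:
$$\omega_m=e^{-K_m-s},\qquad K_m=\sum_{\lambda>0}2I'\lambda\,(c_\lambda^*c_\lambda-\nu_\lambda),\qquad s=-\sum_{\lambda\in\Lambda}\nu_\lambda\log\nu_\lambda .$$
The vacuum entropy $s$ per generator is finite. It increases from $0$ to $\infty$ as $k$ runs from $0$ to $1$.

A state has *finite energy* beyond a cut if it is a density matrix on these Fock spaces and $R$, with finite mean of $K_{n_y}$ on every generator. Its entropy is then finite by the Gibbs principle. On one generator, with $S_m$ the entropy beyond $m$,
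$$D(\psi_m\|\omega_m)=\psi(K_m)+s-S_m.\tag{4}$$
This is the free energy, in units of the temperature.†

† The spectrum and the linear form of $K_m$ are known from corner transfer matrices [3, 10, 20], whose relation to boosts is discussed in [19, 23]. I have derived them here because the basis is needed later.

### Thesis 4. *The modular energy solves the Raychaudhuri equation.*

**Lemma 1.** *Let $R'$ be any fermionic system and $\psi$ a density matrix for $M_0\otimes R'$. The restriction of $\psi-\omega\otimes\psi_{R'}$ to $M_m\otimes R'$ tends to zero in norm as $m\to\infty$.*

*Proof.* Otherwise there are unit-norm operators in $M_m\otimes R'$ on which the two states differ by a fixed amount. A weak limit point lies in all these algebras. It graded-commutes with every $a_v$ and $b_v$, so it lies in $R'$, where the states agree. ∎

**Lemma 2.** *If $\psi(K_0)<\infty$, then $\psi(K_m)$ is finite for all $m\ge0$ and tends to zero. For $m\ge1$,*
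$$\psi(K_{m-1})-2\psi(K_m)+\psi(K_{m+1})=\psi(t_m).\tag{5}$$

*Proof.* It suffices to prove (5) for $m=1$. Differentiation in $w$ gives
$$\partial\alpha_v=-(2v+1)\beta_v+2kv\,\beta_{v-1},\qquad \partial\beta_v=(2v+1)\alpha_v-2k(v+1)\alpha_{v+1}.$$
For rapidly decreasing $f\in\mathfrak h_0$, expansion in the $e_{0,\lambda}$ gives $[K_0,\varphi(f)]=2iI'\varphi(\partial f)$ on the domain of $K_0$. These are the commutators of the formal sum
$$I'\sum_{v\ge0}\big[(2v+1)\,ia_vb_v+2k(v+1)\,ib_va_{v+1}\big].$$
The same holds for $K_m$ with the sum shifted by $m$. The second difference of these formal sums is $t_1$, up to a constant. Hence $W=K_0-2K_1+K_2-t_1$ commutes with all the $c_\lambda$ of the cut $0$.

Let $\mathcal D$ be the span of the occupation-number vectors for that cut. Each vector state from $\mathcal D$ is bounded by a multiple of $\omega_0$, and $\omega(K_m^2)<\infty$. So $\mathcal D$ lies in the domain of every $K_m$. A matrix on $\mathcal D$ commuting with all creation and annihilation operators is a scalar. Since $\omega(W)=0$, this proves (5) on $\mathcal D$. For such vector states $\psi(K_m^2)$ is bounded uniformly in $m$, so Lemma 1 also gives $\psi(K_m)\to\omega(K_m)=0$.

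For a general state of finite energy, $S_m\le S_0+m\log2$ is finite. Monotonicity of (4) then gives $\psi(K_m)\le\psi(K_0)+S_m$. The Gibbs principle gives $S_m\le\frac12\psi(K_m)+\log\mathrm{Tr}\,e^{-K_0/2}$. Therefore
$$-\text{const}\le\psi(K_m)\le2\psi(K_0)+\text{const},$$
uniformly in $m$. As $\mathcal D$ is a form core for $K_0$, both conclusions extend to all vectors of finite energy. They extend to mixtures by dominated convergence. ∎

Two solutions of (2) differ by a linear function that tends to zero. The unique solution is thus†
$$A_y(v)=A_y(\infty)-4G\,\psi(K_{v,y}).\tag{6}$$

† Equation (6) is the discrete counterpart of the relation between area and boost energy in [25].

### Thesis 5. *For a single quantum, convexity is a sum of squares.*

Let $\mathcal L(x,x')=(x-x')/(\log x-\log x')$ be the logarithmic mean. For a bounded linear functional $\xi$ on $\mathfrak h_0$ and numbers $p,q>0$, define
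$$Q_m(\xi;p,q)=\sum_{\lambda\in\Lambda}\frac{|\xi(e_{m,\lambda})|^2}{\mathcal L\big((1-\nu_\lambda)p,\ \nu_\lambda q\big)}\in[0,\infty].$$

**Lemma 3.** $Q_0+Q_2\ge2Q_1$.

*Proof.* We may assume $Q_0<\infty$. Put $\gamma=\frac12\log(p/q)$. The squared norm of $e^{i\lambda w}$ is proportional to $\cosh\lambda I'$. Up to a positive factor independent of $m$, therefore,
$$Q_m=\sum_\lambda|\xi(z^me^{i\lambda w})|^2\,\frac{\lambda I'+\gamma}{\sinh(\lambda I'+\gamma)} .$$
Insert the identity
$$\frac{2x}{\sinh x}=\int_{-\infty}^\infty\frac{dt}{\cosh t\,\cosh(x-t)},$$
and write $t=\mu I'$ with $\mu\in\eta+(\pi/I)\mathbb Z$ and $0\le\eta<\pi/I$. Then $Q_m$ is a fixed positive multiple of $\int d\eta\,q_m(\eta)$, where
$$q_m(\eta)=\sum_{\mu\in\eta+(\pi/I)\mathbb Z}\ \sum_{\mu'\in\Lambda-\eta}\frac{|\xi(z^me^{i\mu w}e^{i\mu'w})|^2}{\cosh(\mu I')\,\cosh(\mu'I'+\gamma)} .$$

Let $\mathcal K$ and $\mathcal K'$ be the Hilbert spaces with orthogonal bases $e^{i\mu w}$ and $e^{i\mu'w}$, of squared norms $\cosh(\mu I')$ and $\cosh(\mu'I'+\gamma)$. These are $L^2$ norms on the two edges, weighted in the second case by $e^{\mp\gamma}$. The function $z$ is periodic, holomorphic, and of modulus one on the edges. Multiplication by it therefore defines isometries $U$ of $\mathcal K$ and $U'$ of $\mathcal K'$.

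For almost every $\eta$, $q_0(\eta)$ is finite. There is then a vector $\Xi\in\mathcal K\otimes\mathcal K'$ with $\xi(fg)=\langle\Xi,f\otimes g\rangle$ on basis elements. By uniform convergence of Fourier series, this remains true when $f$ and $g$ are multiplied by powers of $z$. Consequently
$$q_m=\|(U^{*m}\otimes1)\Xi\|^2 .$$
Since $(zf)g=f(zg)$, we also have $(U^*\otimes1)\Xi=(1\otimes U'^*)\Xi$. In terms of the projections $P=UU^*$ and $P'=U'U'^*$, this gives
$$q_1=\|(P\otimes1)\Xi\|^2=\|(1\otimes P')\Xi\|^2,\qquad q_2=\|(P\otimes P')\Xi\|^2 .$$
Hence
$$q_0-2q_1+q_2=\big\|\big((1-P)\otimes(1-P')\big)\Xi\big\|^2\ge0 .$$
Integration over $\eta$ proves the lemma.† ∎

† Inner functions such as $z$ are used to nest field algebras in [16]. The vector $\Xi$ is a Hankel form. Its factorization replaces the continuum computation of [4].

### Thesis 6. *Dilution reduces an arbitrary state to the single-quantum case.*

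I now prove Theorem 2. Equality in the vacuum is immediate, since the three entropies equal $s$ and $\omega(t_1)=0$.

**Reduction.** The left side of (3) is $S(L_0|L_1C)-S(L_1|C)$. It is continuous in trace norm, with a modulus independent of $C$ [1]. We may therefore take $C$ finite, and rename it $R$. Adjoining the links $v\ge2$ in the uncorrelated state $\omega_2$ changes neither side of (3), and produces a state $\psi$ on $M_0\otimes R$. Let $\tau$ be the normalized trace on $R$, and put
$$F_m=D(\psi_m\|\omega_m\otimes\tau).$$
By Lemma 2, the claim for any finite-energy state on $M_0\otimes R$ reads $F_0-2F_1+F_2\ge0$.

By the same continuity it suffices to treat a dense class of such states. Take those that are faithful on $R$ and finitely many modes $c_\lambda$ of the cut $0$, and are the uncorrelated vacuum on the remaining modes. For some $\kappa$,
$$\kappa^{-1}\,\omega_0\otimes\tau\le\psi\le\kappa\,\omega_0\otimes\tau .$$
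These bounds persist on $M_1\otimes R$. Operator monotonicity of the logarithm then shows that
$$\ell=\log\psi_1-\log(\omega_1\otimes\tau)$$
is bounded.

**Dilution.** Adjoin a second copy $\chi$ of the field, in its vacuum. Let $\rho_\theta$ be $\psi\otimes\omega$ composed with the rotation
$$\varphi\mapsto\cos\theta\,\varphi+\sin\theta\,\chi,\qquad\chi\mapsto\cos\theta\,\chi-\sin\theta\,\varphi .$$
Let $\mathcal N_m$ be generated by $\chi(\mathfrak h_m)$, $\varphi(\mathfrak h_1)$ and $R$. Let $f_m(\theta)$ be the relative entropy of $\rho_\theta$ with respect to $\omega\otimes\omega\otimes\tau$ on $\mathcal N_m$. For every integer $J\ge2$, I claim that
$$F_m-F_1\ge J\,\big(f_m(\theta)-F_1\big),\qquad m=0,2,\qquad\sin^2\theta=1/J.\tag{7}$$

To see this, take $J$ copies of the field, the first in the state $\psi$ and the rest in the vacuum. Recombine them by a real orthogonal matrix whose first column has all entries $J^{-1/2}$. The joint vacuum is unchanged. Let $g(m_1,\dots,m_J)$ be the relative entropy when the $j$th new copy is cut at $m_j$ and $R$ is included.

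Up to a constant, $g$ is a sum of single-copy energies minus an entropy, all finite. Strong subadditivity makes $g$ supermodular. Also $g(m,\dots,m)=F_m$, because equal cuts allow the recombination to be undone. Thus
$$F_m-F_1\ge\sum_{j=1}^J\big[g(1,\dots,1,m,1,\dots,1)-F_1\big],$$
with $m$ in the $j$th place. In each term, the $J-1$ copies cut at $1$ can be recombined so that $J-2$ of them are uncorrelated vacua. What remains is $f_m(\theta)$. This proves (7).

**Expansion.** The rotation acts separately on the modes of the cut $0$ and fixes the vacuum. So $\rho_\theta$ varies only in a finite-dimensional factor, and is smooth in trace norm. Primes will denote derivatives at $\theta=0$.

Write $\psi_1=\sum_ip_i|i\rangle\langle i|$, with eigenvectors of definite parity. For $i,j$ of opposite parity, define bounded functionals on $\mathfrak h_0$ by
$$\xi_{ij}(f)=\rho'\big(\chi(f)\,|i\rangle\langle j|\big),$$
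and put $\mathcal Q_m=\sum_{ij}Q_m(\xi_{ij};p_i,p_j)$. By the definition of $\ell$,
$$f_m(\theta)=D\big(\rho_\theta|_{\mathcal N_m}\,\big\|\,\omega_m\otimes\psi_1\big)+\rho_\theta(\ell).\tag{8}$$
I will show that $\mathcal Q_1$ is finite and that
$$\rho_\theta(\ell)=F_1-\tfrac12\theta^2\mathcal Q_1+o(\theta^2),\tag{9}$$
$$\liminf_{\theta\to0}\ \theta^{-2}D\big(\rho_\theta|_{\mathcal N_m}\,\big\|\,\omega_m\otimes\psi_1\big)\ge\tfrac12\mathcal Q_m.\tag{10}$$
Granting these, let $J\to\infty$ in (7). Since $J\theta^2\to1$, we obtain $F_m-F_1\ge\frac12(\mathcal Q_m-\mathcal Q_1)$ for $m=0,2$. Lemma 3 then gives
$$F_0-2F_1+F_2\ge\tfrac12(\mathcal Q_0-2\mathcal Q_1+\mathcal Q_2)\ge0,$$
which is the theorem.

**Proof of (9).** Now let $c_\lambda=\varphi(e_{1,\lambda})$. On a polynomial $B$ in these modes and $R$, the generator of the rotation acts by
$$B\mapsto\sum_{\lambda\in\Lambda}\chi(e_{1,\lambda})\,[c_\lambda^*,B],$$
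where the bracket is graded. Use $\omega(\chi(e_{1,\lambda})\chi(e_{1,\mu}))=(1-\nu_\lambda)\delta_{\lambda,-\mu}$. For odd $B$ this gives
$$\rho'\big(\chi(e_{1,\lambda})B\big)=\mathrm{Tr}(BT_\lambda),\qquad T_\lambda=(1-\nu_\lambda)\,c_\lambda\psi_1-\nu_\lambda\,\psi_1c_\lambda .$$
For even $B$ it follows that
$$\rho'(B)=0,\qquad\rho''(B)=\sum_{\lambda\in\Lambda}\mathrm{Tr}\big([c_\lambda^*,B]\,T_\lambda\big).$$
The bound $\psi_1\le\kappa\,\omega_1\otimes\tau$ and Cauchy–Schwarz give $\|T_\lambda\|_1\le2\sqrt{\kappa\nu_\lambda(1-\nu_\lambda)}$, which is summable. These identities therefore extend, by σ-weak continuity, to all bounded $B$ in $M_1\otimes R$ of the stated parity.

Take $B=\ell$. The vectors $|i\rangle$ lie in the domain of $\log\omega_1$, which $c_\lambda^*$ preserves. Moreover $[c_\lambda^*,\log\omega_1]=\log\frac{1-\nu_\lambda}{\nu_\lambda}\,c_\lambda^*$. With $x=(1-\nu_\lambda)p_i$ and $x'=\nu_\lambda p_j$, we find
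$$\xi_{ij}(e_{1,\lambda})=\langle j|T_\lambda|i\rangle=\langle j|c_\lambda|i\rangle\,(x-x'),$$
$$\langle i|[c_\lambda^*,\ell]|j\rangle=-\overline{\langle j|c_\lambda|i\rangle}\,(\log x-\log x').$$
Their product is $-|\xi_{ij}(e_{1,\lambda})|^2/\mathcal L(x,x')$. All these terms have one sign, and summing them gives $\rho''(\ell)=-\mathcal Q_1$. In particular $\mathcal Q_1$ is finite. Since $\rho_0(\ell)=F_1$, (9) follows.

**Proof of (10).** Put $\sigma=\omega_m\otimes\psi_1$, which is the restriction of $\rho_0$ to $\mathcal N_m$. Define the inner product
$$(V,V')=\int_0^1\mathrm{Tr}\big(\sigma^tV^*\sigma^{1-t}V'\big)\,dt .$$
The operators $V=\chi(e_{m,\lambda})|i\rangle\langle j|$ are eigenoperators of conjugation by $\sigma$. They are mutually orthogonal, with $(V,V)=\mathcal L((1-\nu_\lambda)p_i,\nu_\lambda p_j)$. The adjoint of each is, up to sign, another of them.

Choose a finite collection closed under this pairing, and set
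$$Y=\sum_V\frac{\overline{\rho'(V)}}{(V,V)}\,V .$$
Then $Y$ is bounded and self-adjoint, and $\sigma(Y)=0$. Both $\rho'(Y)$ and $(Y,Y)$ equal the corresponding partial sum $\widetilde{\mathcal Q}$ of $\mathcal Q_m$. The Gibbs principle and the Duhamel expansion give
$$D(\rho_\theta|_{\mathcal N_m}\|\sigma)\ge\theta\rho_\theta(Y)-\log\mathrm{Tr}\,e^{\log\sigma+\theta Y}=\theta^2\widetilde{\mathcal Q}-\tfrac12\theta^2\widetilde{\mathcal Q}+O(\theta^3).$$
Enlarging the collection proves (10), and with it Theorem 2.† ∎

† The strategy of isolating a nearly empty "pencil" and treating the rest by strong subadditivity comes from [4, 5]; see [17] for fermions. There the pencil is made thin in space, which a lattice does not allow. The auxiliary copies take the place of that limit. Equation (9) is an entropy production formula of the kind in [6].

### Thesis 7. *The generalized entropy grows at a diminishing rate, and stops only in equilibrium.*

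I now prove Theorem 1. Part (a) was established under theses 3 and 4. By (4) and (6),
$$S_{\rm gen}(n)=\frac1{4G}\sum_yA_y(\infty)+Ns+S(R)-D(\psi_n\|\omega_n\otimes\psi_R).$$
Advancing the cut discards links, so monotonicity of relative entropy gives (b).

For (c), advance the cut one link at a time. A step on generator $y$ changes $\Theta_y$ by the second difference of $S$ minus the mean flux. This is nonpositive by Theorem 2, with $C$ the remaining exterior. A step on another generator changes $\Theta_y$ by a mixed second difference of $S$. This is nonpositive by strong subadditivity.

For (d), hold the other generators' cuts fixed and let $R'$ be the exterior apart from generator $y$. Put
$$d(m)=D(\psi\|\omega_m\otimes\psi_{R'})=\psi(K_m)+s+S(R')-S(M_mR'),$$
so that $\Theta_y=d(m)-d(m+1)$ at $n_y=m$. Lemma 1 and lower semicontinuity of entropy give $\liminf S(M_mR')\ge s+S(R')$. Together with Lemma 2, this shows $d(m)\to0$.

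If $\Theta_y(n)=0$, then (b) and (c) make all later expansions along $y$ vanish. Hence $d(n_y)=0$, which is the stated product condition. The converse follows from $0\le\Theta_y(n)\le d(n_y)$. ∎

The second law leaves no freedom in the choice (1) of flux. Suppose another assignment of areas is affine in the state, is constant in the state $\omega\otimes\tau$, and satisfies (b). Its expansion differs from $\Theta_y$ by an affine functional $\Delta$ that vanishes at $\omega\otimes\tau$.

If $\psi$ is bounded by a multiple of $\omega\otimes\tau$, then $\psi_\epsilon=(1-\epsilon)\,\omega\otimes\tau+\epsilon\psi$ is a state for small $\epsilon$ of either sign. The difference of the two logarithms has norm $O(\epsilon)$, so $D(\psi_\epsilon\|\omega\otimes\tau)=O(\epsilon^2)$. This relative entropy bounds $\Theta_y$. Thus $\epsilon\Delta(\psi)+O(\epsilon^2)\ge0$ for both signs of $\epsilon$, and $\Delta(\psi)=0$. On this dense set of states, the area increments must be those given by (2).†

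† The argument for (b) is that of Sorkin [22] and Wall [25], now applied to finite quantities. Saturation to first order about the vacuum is discussed in [24, 26].

### Thesis 8. *The local inequality holds for Ising spins, even at the critical point.*

For $0<k\le1$, let $0$ and $1$ be qubits with Pauli operators $X,Z$, and let $C$ be any finite system. Then every state satisfies
$$S(01C)-2S(1C)+S(C)\le I'\,\big(2\bar E-\langle X_0+X_1\rangle-2k\langle Z_0Z_1\rangle\big).\tag{11}$$

To prove this, embed $C$ in a set of qubits, add one more qubit $C'$, and replace the state $\rho$ by
$$\tfrac12\,\rho\otimes|0\rangle\langle0|+\tfrac12\,X_0X_1\rho X_0X_1\otimes|1\rangle\langle1| .$$
With $C'$ included in $C$, each entropy increases by $\log2$, so both sides of (11) are unchanged. The new state commutes with $X_0X_1X_{C'}$. Regard $X_{C'}$ as the fermionic parity of $CC'$ and apply the Jordan–Wigner transformation, under which $ia_vb_v=-X_v$ and $ib_0a_1=-Z_0Z_1$. Then (11) becomes (3).

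The case $k=1$ follows by continuity. There $I'=\pi/2$ and $\bar E=4/\pi$, so†
$$S(01C)-2S(1C)+S(C)\le4-\tfrac\pi2\langle X_0+X_1\rangle-\pi\langle Z_0Z_1\rangle .$$

† Wall [26] argued that stable field theories obey some local bound on energy by information, and proposed the second derivative of entropy as its relativistic form. Entropic constraints on lattice energies are studied in [14]. I know of no earlier exact bound of the form (11).

### Thesis 9. *Summary*

Finite entropy and an exactly autonomous exterior are compatible. In the system above, the exterior has a density matrix and its vacuum entropy is proportional to the number of generators. The generalized second law holds for arbitrary cuts and all states of finite energy. It is strict away from equilibrium, and the quantum expansion never increases. Convexity of relative entropy thus extends to a discrete family of type I algebras, outside the setting of half-sided modular inclusions.

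These results have limits. The horizon fields are free fermions, although local interactions in the exterior are allowed. The area responds through a linearized equation and is not itself quantized. The exterior lattice is of Rindler type, and $k$ is a free parameter of the cutoff. As $k\to1$, the chain has low-energy modes of both chiralities, so the cutoff introduces a mirror fermion, and I have not proved a continuum limit. Whether (3) has an analogue for interacting integrable chains remains open.
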